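\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[cm,headings]{fullpage}
\DeclareMathOperator{\tr}{tr}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Maximum three-distance sets in dimension four, without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A $3$-distance set is a finite subset of a Euclidean space in which exactly three nonzero distances occur. Sz\"oll\H{o}si and \"Osterg\aa rd showed, by exhaustive graph generation and Gr\"obner basis computation, that such a set in $\R^4$ has at most $16$ points, and that the $16$-point example is unique up to similarity. We prove their theorem by hand. Galois conjugation and reduction modulo prime ideals force the squared distances to be in the ratio $1:2:3$, and the sixteen points then represent the sixteen classes of a lattice modulo $2$.
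\end{abstract}
\maketitle

\section{Introduction}
A finite set $\X\subset\R^n$ is an $s$-distance set if the distances between its distinct points take exactly $s$ values. Such a set has at most $\binom{n+s}{s}$ points \cite{BBS}, \cite{blok}, but the true maximum is known in few cases. For $s=2$ it is known when $n\leq 8$, see \cite{croft}, \cite{L}. In $\R^3$ the icosahedron is optimal for $s=3$ \cite{Sico}, and the dodecahedron for $s=5$ \cite{NS}. Both of these proofs are computer-aided, and so is the proof of the following, the main result of \cite{SO}. We write $e_1,e_2,e_3$ for the standard basis of $\R^3$.

\begin{theorem}[\cite{SO}]\label{main}
A $3$-distance set in $\R^4$ has at most $16$ points. Equality holds exactly for the sets similar to
\[\X_{16}:=\big(\{\pm\tfrac12\}^3\times\{0\}\big)\cup\big(\{0,e_1,e_2,e_3\}\times\{\pm\tfrac12\}\big).\]
\end{theorem}

The proof in \cite{SO} generates edge colorings of complete graphs and tests them by Gr\"obner bases; on seven points alone there are $384183$ candidates. We know of no other proof. The one given here needs neither a search nor a machine. Beyond basic facts on quadratic forms and number fields, it quotes the Ramsey bounds $R(3,3)\leq6$ and $R(3,5)\leq 15$, the bound of six points for $2$-distance sets in $\R^3$ \cite{croft}, the list of finite reflection groups of rank four \cite{H}, and the uniqueness of maximal lattices over a local field \cite{OM}.

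The argument exploits two features of the number $16$: it exceeds the dimension $15$ of the space of quadratic polynomials in four variables, and it equals $2^4$. Several of the tools are borrowed. The use of conjugate eigenvalues goes back to \cite{LRS}, \cite{NEU}. Lemma~\ref{quad} is a form of the polynomial method of \cite{BBS}, \cite{blok}, phrased in terms of inertia as in \cite{PP}. Reduction of few-distance sets modulo primes is due to Blokhuis \cite{blok} and Nozaki \cite{N2}. The ratios in \eqref{ratios} were introduced in \cite{N1}, and by \cite{N2} they are algebraic integers for $3$-distance sets in $\R^4$ with more than $20$ points. A central step below is to obtain this for $16$ points. It rests on Lemma~\ref{two}, whose proof starts from the argument of Solymosi and Yip \cite{SY}.

The paper is organized as follows. In Section~2 we show that irrational distance ratios satisfy one of two linear relations. In Section~3 we reduce modulo prime ideals. Section~4 excludes irrational ratios, and Section~5 treats rational ratios and proves Theorem~\ref{main}.

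\section{Gram forms and their conjugates}
From now on ``distance'' means squared distance. We put $q(x):=x\cdot x$, $d(x,y):=q(x-y)$, and $[x,y]:=q(x+y)-q(x)-q(y)$. We fix a $16$-point set $\X\subset\R^4$ with exactly three distances $\dd=(a,b,c)$. These color the pairs of $\X$. Let $A,B,C$ be the adjacency matrices of the three colors, and $\alpha,\beta,\gamma$ their proportions among all pairs.

Let $H\subset\R^\X$ be the $15$-dimensional space of vectors with sum zero. Symmetric matrices are regarded as quadratic forms on $H$, and their ranks, traces and eigenvalues refer to $H$ unless stated otherwise. For a triple $\ee=(a',b',c')$ put
\[G(\ee):=-(a'A+b'B+c'C),\qquad G:=G(\dd).\]
Then $G(1,1,1)=I$, while $G(w)=2q(\sum w_xx)$ is positive semidefinite of rank at most $4$. Conversely, suppose that $G(\ee)$ has inertia $(\pi,\nu)$, that is, $\pi$ positive and $\nu$ negative eigenvalues. Then the coloring is realized with the distances $\ee$ in the pseudo-Euclidean space $\R^{\pi,\nu}=(H/\ker G(\ee),\,G(\ee)/2)$.

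\begin{lemma}\label{trace}
Suppose that $\ee$ has mean $m>0$ and variance $s^2$ with respect to $\alpha,\beta,\gamma$, and that $G(\ee)$ has $\pi$ positive eigenvalues. Then
\[\tr G(\ee)=15m,\qquad \tr G(\ee)^2\leq15m^2+240s^2,\qquad \frac{s^2}{m^2}\geq\frac{15-\pi}{16\pi}.\]
If the entries of $\ee$ lie in an interval $[x,3x/2]$, then $\pi\geq9$. If they lie in $[1,2]$, then $\pi\geq5$, with equality only if the nonzero eigenvalues are $4,4,4,4,4$.
\end{lemma}
\begin{proof}
We have $G(\ee)=mI-N$, where the $16\times16$ matrix $N$ has zero diagonal, entry sum zero, and sum of squared entries $240s^2$. This gives the first two formulas, and the third follows from $(\tr G(\ee))^2\leq\pi\tr G(\ee)^2$. For entries in $[x,y]$ we have $s^2\leq(y-m)(m-x)\leq m^2(y-x)^2/(4xy)$, which gives the bounds on $\pi$. Equality for $[1,2]$ forces $m=4/3$ and five equal nonzero eigenvalues.
\end{proof}

\begin{lemma}\label{quad}
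Let $G(\ee)$ have inertia $(\pi,\nu)$ with $\pi+\nu\leq4$. Apply a monic quadratic polynomial $f$ to every entry of the distance matrix $a'A+b'B+c'C$, and let $F$ be the resulting form on $\ker G(\ee)$. Then $F$ does not depend on $f$. It has at most $\binom{\pi+1}2+\binom{\nu+1}2$ positive and at most $\pi\nu$ negative eigenvalues, and $F(\lambda)=0$ for some $\lambda\neq0$.
\end{lemma}
\begin{proof}
Realize the coloring with the form $\sum\eta_ix_i^2$, $\eta_i=\pm1$. For $w\in\ker G(\ee)$ we have $\sum w_x=0$ and $\sum w_xx=0$. Expanding, we get
\[F(w)=4\sum_{i,j}\eta_i\eta_jS_{ij}^2+2\Big(\sum_i\eta_iS_{ii}\Big)^2,\qquad S:=\sum_xw_xxx^T.\]
This gives the bounds on the inertia. The map $w\mapsto S$ sends a space of dimension at least $11$ to one of dimension at most $10$, so it has a kernel.
\end{proof}

Define
\begin{equation}\label{ratios}
k_a:=\frac{bc}{(b-a)(c-a)},\qquad k_b:=\frac{ac}{(a-b)(c-b)},\qquad k_c:=\frac{ab}{(a-c)(b-c)}.
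\end{equation}
These numbers have sum $1$. Lemma~\ref{quad} with $\ee=\dd$ and $f(z)=(z-a)(z-c)$ gives
\begin{equation}\label{rayleigh}
\lambda^TB\lambda=-k_b|\lambda|^2\quad\text{for some nonzero }\lambda\in H.
\end{equation}

Scale $\X$ so that one distance is rational. A \emph{conjugate} of $\dd$ is its image under an automorphism of $\mathbb{C}$. Conjugation preserves the rank of $G$.

\begin{proposition}\label{relation}
All conjugates of $\dd$ are real; in particular $\dd$ is algebraic. If $\dd$ is not rational, then after scaling and reordering
\[\dd=(1,2,\theta)\qquad\text{or}\qquad \dd=(1-t,1+t,2),\quad 0<t<1.\]
\end{proposition}
\begin{proof}
Let $\dd$ be irrational, and let $\Pi\subseteq\mathbb{C}^3$ be the span of its conjugates. Since $I$ has rank $15>3\cdot4$, we have $(1,1,1)\notin\Pi$. So $\Pi$ is a plane, and $G(\ee)$ has rank at most $8$ for $\ee\in\Pi$. Being invariant under all automorphisms, $\Pi$ has an equation $p_1a'+p_2b'+p_3c'=0$ with rational $p_i$ of sum $1$.

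The triple $(p_1-1,p_1,p_1)$ lies in $\Pi$, and its form is $A+p_1I$. As a $16\times16$ matrix this has rank at most $10$, so $-p_1$ is a rational eigenvalue of an integer matrix, hence an integer. If $p_1\geq3$ or $p_1\leq-2$, then Lemma~\ref{trace}, applied to this triple or its negative, gives rank at least $9$. The same holds for $p_2$ and $p_3$. So all $p_i$ lie in $\{-1,0,1,2\}$, and up to order they are $(2,-1,0)$ or $(1,1,-1)$.

In either case $\Pi$ contains a triple $\ee$ with entries in $\{1,2\}$. If a conjugate $\dd'$ were not real, then $\dd'$ and its complex conjugate would span $\Pi$, and $G(\ee)$ would be the real part of a sum of four squares of complex linear forms. It would have at most four positive eigenvalues, contrary to Lemma~\ref{trace}.
\end{proof}

For irrational $\dd$, let $\dd'\neq\dd$ be a conjugate, with parameter $\theta'$ or $t'$. Put $G':=G(\dd')$ and $W:=\ker G\cap\ker G'$. Then $\dim W\geq7$, and $W$ lies in the kernels of $A+p_1I$, $B+p_2I$ and $C+p_3I$. Let $F$ and $F'$ be the forms of Lemma~\ref{quad} for $\dd$ and $\dd'$. Choosing $f(z)=(z-1)(z-2)$ in the first case and $f(z)=(z-1)^2$ in the second, we find
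\begin{equation}\label{F}
F=2I+(\theta-1)(\theta-2)C,\qquad\text{respectively}\qquad F=(1-t^2)(2I-Q),\quad Q:=G(1,1,2)=I-C,
\end{equation}
and likewise for $F'$.

\begin{lemma}\label{inertia}
The inertia of $G'$ is $(4,0)$ or $(3,1)$, and $|t'|<1$ in the second case of Proposition~\ref{relation}. If the inertia is $(3,1)$, then $\dim W=7$, the inertia of $xG+yG'$ is the sum of those of $xG$ and $yG'$, and $\dd$ is quadratic over $\mathbb{Q}$.
\end{lemma}
\begin{proof}
On $W$ the form $F'$ is $2I$, respectively $2(1-t'^2)I$. It has at most four negative eigenvalues, so it is positive definite on $W$. Thus $\binom{\pi+1}2+\binom{\nu+1}2\geq\dim W\geq7$, which leaves the inertias $(4,0)$, $(3,1)$, $(1,3)$, $(0,4)$.

Two entries of $\dd'$ are positive with ratio at most $2$. A triangle in these two colors spans a positive definite plane. If there is no such triangle, then by $R(3,5)\leq15$ the third color has a $5$-clique, so $G'$ is definite, and then positive definite. Hence $\pi\geq2$.

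For inertia $(3,1)$ we get $\dim W=7$, so $H/W$ is the direct sum of $\ker G/W$ and $\ker G'/W$, and inertias add. In particular $xG+yG'$ has rank $8$ when $xy\neq0$, so there is no third conjugate.
\end{proof}

\section{Reduction modulo a prime ideal}
Over finite fields Blokhuis' bound $\binom{n+2}{2}$ for $2$-distance sets can fail \cite{SY}. In dimension four it survives.

\begin{lemma}\label{two}
Let $q$ be a quadratic form in at most four variables over any field, and let $a,b$ be nonzero scalars, possibly equal. There is no $16$-point set $\mathcal{Y}$ with $q(x-y)\in\{a,b\}$ for all distinct $x,y\in\mathcal{Y}$.
\end{lemma}
\begin{proof}
The polynomials $f_x(y):=(q(x-y)-a)(q(x-y)-b)$, $x\in\mathcal{Y}$, take the values $ab\,\delta_{xy}$ on $\mathcal{Y}$, so they are independent. In characteristic $2$ they lie in the span of the $11$ polynomials $1,y_i,y_i^2,q,q^2$. In at most three variables they lie in the span of $q^2$, the $qy_i$ and the polynomials of degree at most $2$, which has dimension at most $14$. So we may assume that $2\neq0$, that $q(x)=x\cdot x$ is nondegenerate in four variables, and that $\mathcal{Y}$ spans affinely.

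If $w$ is orthogonal to all affine functions on $\mathcal{Y}$, then expanding $\sum w_xf_x$ gives
\begin{equation}\label{expand}
ab\,w_y=4\sum_xw_x(x\cdot y)^2+2q(y)\sum_xw_xq(x)-4\sum_xw_xq(x)(x\cdot y)+\text{const}\qquad(y\in\mathcal{Y}).
\end{equation}
Consider the polynomials of degree at most $2$ that vanish on $\mathcal{Y}$. Let $\mathcal{Q}$ be the space of their quadratic parts, and $m:=\dim\mathcal{Q}$. The vectors $\lambda$ orthogonal to all polynomials of degree at most $2$ form a space of dimension $16-(15-m)=m+1$. For such $\lambda\neq0$ put $u:=\sum\lambda_xq(x)x$. By \eqref{expand}, $ab\,\lambda_y=-4u\cdot y+\text{const}$. As $\sum\lambda_x=0$ and $16\neq0$, the vector $\lambda$ is not constant, so $u\neq0$. Hence the vectors $u$ span a space of dimension $m+1\leq4$.

Define the symmetric trilinear form
\[\Phi(z,y,y'):=2\sum_x\lambda_x(x\cdot z)(x\cdot y)(x\cdot y')+(u\cdot z)(y\cdot y')+(u\cdot y)(z\cdot y')+(u\cdot y')(z\cdot y).\]
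Equation \eqref{expand} for $w_x=\lambda_x(x\cdot z)$ shows that the form $y\mapsto\Phi(z,y,y)$ lies in $\mathcal{Q}$. Its trace with respect to $q$ is $8u\cdot z$. Let $\mathcal{Q}_\lambda\subseteq\mathcal{Q}$ be the space of these forms, and let $E_\lambda:=\{z:\Phi(z,\cdot,\cdot)=0\}^\perp$. Then $\dim E_\lambda=\dim\mathcal{Q}_\lambda$, and $u\in E_\lambda$. By the symmetry of $\Phi$, the space $E_\lambda$ is the smallest space of linear forms in which all members of $\mathcal{Q}_\lambda$ can be written.

It follows that $\mathcal{Q}$ cannot be written in $m$ linear forms. So $\mathcal{Q}_\lambda\neq\mathcal{Q}$, that is, $1\leq\dim E_\lambda<m$. If every $E_\lambda$ were a line, $\mathcal{Q}$ would contain $m+1$ independent squares $(u\cdot y)^2$. Thus $m=3$ and some $E_\lambda$ is a plane. Choose $\lambda'$ with $u'\notin E_\lambda$. Then $\mathcal{Q}_\lambda+\mathcal{Q}_{\lambda'}=\mathcal{Q}$, so $E_\lambda+E_{\lambda'}$ has dimension $4$. These are therefore complementary planes, and $\mathcal{Q}=\mathcal{Q}_\lambda\oplus\mathcal{Q}_{\lambda'}$ has dimension $4$, a contradiction.
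\end{proof}

We return to $\X$. Let $K$ be the number field generated by the distance ratios. Let $\OO$ be the localization of its ring of integers at a prime, with maximal ideal $\p$, valuation $v$, and residue characteristic $p$. Scale $\X$ so that the least valuation of a distance is $0$. The differences of points span a free $\OO$-module $L$ of rank at most $4$, on which $q$ is integral. Let $j$ be the rank of $[\cdot,\cdot]$ on $L/\p L$.

Call the prime \emph{binary} if, after scaling by a unit, every distance is $0$ or $1$ modulo $\p$. In that case call $x,x'\in\X$ \emph{twins} if the affine function
\[f_{xx'}(y):=d(x,y)-d(x',y)=[x'-x,y]+\text{const}\]
vanishes modulo $\p$ on $\X$. This divides $\X$ into \emph{classes}, and distances within a class lie in $\p$. If $j=4$, then $L$ is unimodular, so
\begin{equation}\label{unimod}
f_{xx'}(\X)\subseteq\varepsilon\OO\quad\Longrightarrow\quad x'-x\in\varepsilon L\quad\Longrightarrow\quad d(x,x')\in\varepsilon^2\OO.
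\end{equation}

\begin{lemma}\label{classes}
Let $\p$ be binary.
\begin{enumerate}
\item[(i)] If $p$ is odd, there are at most $1,3,5,7,12$ classes for $j=0,1,2,3,4$, respectively.
\item[(ii)] If $p=2$, the classes, with their distances modulo $\p$, are distinct points of $\F_2^4$ with a nondegenerate quadratic form when $j=4$, and of $\F_2^3$ with the form $x_1x_2+x_3^2$ when $j<4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Work in $L/\p L$ modulo its radical, and add a hyperbolic plane, with the product $((x,s,t),(y,s',t')):=2[x,y]+st'+ts'$. The vectors $u_x:=(x,1,\frac12-2q(x))$ and $e:=(0,0,1)$ satisfy
\[(u_x,u_y)=1-2d(x,y)=\pm1,\qquad (u_x,e)=1,\qquad(e,e)=0.\]
The symmetric $2$-tensors form a nondegenerate space of dimension $\binom{j+3}2$. In it the differences $u_x^{\otimes2}-u_y^{\otimes2}$ span a totally isotropic subspace, which is orthogonal to the nondegenerate plane spanned by $e^{\otimes2}$ and any one $u_x^{\otimes2}$. So the $u_x^{\otimes2}$ span a space of dimension at most $\frac12\binom{j+3}2$. The constant $1$ and the $\{0,1\}$-valued functions $z_x(y):=d(x,y)$ are linear in $u_y$. Hence the polynomials of degree at most $2$ in the $z_x$ span a space of functions of dimension $h\leq1,3,5,7,10$, respectively.

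Choose a monomial basis for the functions on the classes greedily, in a graded monomial order on the $z_x$. These standard monomials are squarefree and closed under division, and exactly $h$ of them have degree at most $2$. If $h\leq5$, none has degree $3$. If $h\leq10$, none has degree $4$, and at most two have degree $3$, since a graph with at most nine vertices and edges in total has at most two triangles. If $h\leq7$ and there are more than seven classes, then the basis consists of the eight squarefree monomials in three variables. The classes then form a cube $\{0,1\}^3$ on which each $z_x$ is affine. But in odd characteristic only seven affine functions on the cube are $\{0,1\}$-valued and have a zero, while the eight $z_x$ are distinct.

(ii) The form $w\mapsto q(\sum w_xx)$ on the vectors of $\F_2^\X$ with sum zero takes values in $\F_2$. Factor out the singular vectors that are orthogonal to everything. The classes are distinct points of the quotient, which after extension of scalars is a quotient of $L/\p L$. If its dimension is $4$, it is nondegenerate. Otherwise its form is $0$, $x_1^2$, $x_1x_2$, $x_1^2+x_1x_2+x_2^2$ or $x_1x_2+x_3^2$, and each of these is a restriction of the last.
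\end{proof}

We record the graphs that occur in (ii).
\begin{enumerate}
\item[(G4)] On a nondegenerate $\F_2^4$, the pairs at distance $0$ form a regular graph of degree $5$ or $9$. The matrix $((-1)^{q(x-y)})$ has square $16I$. So the eigenvalues of the graph on vectors with sum zero are $1$ and $-3$, the latter with multiplicity $5$ or $6$.
\item[(G3)] For $x_1x_2+x_3^2$, the pairs at distance $0$ form the cube graph. Those at distance $1$ form $K_4\square K_2$, whose eigenvalues on vectors with sum zero are $2,0,0,0,-2,-2,-2$.
\end{enumerate}

\begin{proposition}\label{integral}
The ratios $k_a,k_b,k_c$ are algebraic integers.
\end{proposition}
\begin{proof}
Suppose that one of them has negative valuation at $\p$. Then two distances are congruent modulo $\p$. By Lemma~\ref{two} not all three are units, so $\p$ is binary. By \eqref{ratios}, the difference of the two congruent distances has larger valuation than some distance $\varepsilon\in\p$. So, after scaling, every distance is $1$ or $\varepsilon$ modulo $\varepsilon\p$.

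For distinct twins $x,x'$, the affine function $f_{xx'}/\varepsilon$ reduces to $-1$ at $x$, to $1$ at $x'$, and to $0$ elsewhere. Any six affine functions are dependent, hence so are their reductions. Therefore there are at least $16-5=11$ classes, and $j=4$ by Lemma~\ref{classes}. Now \eqref{unimod} shows that there are no distinct twins. So $p=2$, and $\X$ reduces to all of $\F_2^4$.

Both nondegenerate forms on $\F_2^4$ have an anisotropic plane. Let $x_1,\dots,x_4\in\X$ reduce to such a plane, and put
\[g:=x_1+x_2-x_3-x_4\in\p L,\qquad f(y):=d(x_1,y)+d(x_2,y)-d(x_3,y)-d(x_4,y)=\text{const}-[g,y].\]
Modulo $\varepsilon\p$ we have $q(g)\equiv2$ and $f(x_i)\equiv\pm1$. Since $f$ is constant modulo $\p$, at any other point an odd number of its four terms are units, and so $f\equiv\pm(1-\varepsilon)$ modulo $\varepsilon\p$.

If $v(\varepsilon)\geq v(2)$, then $f\equiv1$ modulo $2$. Thus $g\in2L$ and $q(g)\in4\OO$, a contradiction. If $v(\varepsilon)<v(2)$, then $(f-1)/\varepsilon$ reduces to an affine function on $\F_2^4$ which is $0$ on our plane and $1$ off it. Its sum over a plane meeting ours in one point is $1$, whereas an affine function sums to $0$ over every plane.
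\end{proof}

\begin{lemma}\label{legs}
If $c=a+b$ and $p$ is odd, then $v(a)=v(b)$.
\end{lemma}
\begin{proof}
Suppose that $b=1$ and $a\in\p$. Then $\p$ is binary, and each class is equilateral with distance $a$, so it has at most five points. Write $L=L_0\perp L_1$ with $L_0$ unimodular of rank $j$. For twins, $f_{xx'}$ takes values in $\{0,\pm a\}$, so the $L_0$-component of $x-x'$ lies in $aL_0$. Hence the matrix $([e,e']/a)$, indexed by differences of twins, has rank at most $4-j$ modulo $\p$. Any $s$ points of a class contribute a block of order $s-1$ with diagonal entries $2$ and other entries $1$. Its determinant is $s$.

For $j=4,2,1,0$ the classes therefore have at most $1,3,5,5$ points, and Lemma~\ref{classes} gives $|\X|\leq15$. Let $j=3$. There are at most seven classes, so one has three points. Thus $p=3$, and no class is larger. Two classes with several points cannot be at distance $a$, since they would give orthogonal differences and rank $2$. Five classes at mutual distance $1$ modulo $\p$ would give a Gram matrix of order $4$ and determinant $5$, contrary to $j=3$. So at most four classes have several points, and $|\X|\leq7+2\cdot4=15$.
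\end{proof}

\section{Irrational distance ratios}
In this section we exclude both irrational cases of Proposition~\ref{relation}.

\subsection{The distances $1,2,\theta$}
\begin{proposition}\label{double}
The case $\dd=(1,2,\theta)$ with $\theta$ irrational does not occur.
\end{proposition}
\begin{proof}
By Lemma~\ref{trace}, neither $\theta$ nor $\theta'$ lies in $[1,2]$. We have $G'-G=(\theta-\theta')C$. So by \eqref{F} and Lemma~\ref{quad} there are unit vectors $\lambda'\in\ker G'$ and $\lambda\in\ker G$ with
\[G(\lambda')=\frac{2(\theta-\theta')}{(\theta'-1)(\theta'-2)},\qquad G'(\lambda)=-\rho,\quad\text{where }\rho:=\frac{2(\theta-\theta')}{(\theta-1)(\theta-2)}.\]
The first equation gives $\theta>\theta'$. The second then shows that $G'$ has inertia $(3,1)$, with negative eigenvalue at most $-\rho$. Write $G(1,2,2)=xG+yG'$, where $x+y=1$. Lemma~\ref{trace} excludes the inertias $(5,3)$ and $(3,5)$, so $x,y>0$. Hence $\theta'<1$ and $\theta>2$, and $G(1,2,2)$ has inertia $(7,1)$. The same lemma now gives $14\alpha(1-\alpha)\geq(2-\alpha)^2$, whence $\alpha>4/15$.

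Suppose that $\theta'<0$. The pairs of the third color are then the timelike pairs in $\R^{3,1}$. By the reverse triangle inequality the time order has no chain of three points, so $\X$ is a union of two antichains. One of these has eight points, with distances $1$ and $2$ only. It spans $\R^4$ by \cite{croft}, and $G'$ agrees with $G$ on it, so $G'$ has four positive eigenvalues. This contradiction gives $0<\theta'<1$.

Let $m$ and $s^2$ be the mean and variance of $\dd'$, so that $s^2=(2-m)(m-\theta')-\alpha(1-\theta')$. The three positive eigenvalues of $G'$ have sum at least $15m+\rho$, so Lemma~\ref{trace} gives $(15m+\rho)^2/3+\rho^2\leq15m^2+240s^2$. Therefore
\[300m^2-(480+240\theta'-10\rho)m+64+416\theta'+\tfrac43\rho^2\leq0.\]
The discriminant with respect to $m$ must be nonnegative, which reads
\begin{equation}\label{disc}
192(2-3\theta')(4-\theta')\geq15\rho^2+48(2+\theta')\rho.
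\end{equation}
In particular $\theta'<2/3$.

By Lemma~\ref{inertia} and Proposition~\ref{integral}, both $\eta:=4-k_a=2(\theta-2)/(\theta-1)$ and $4/\eta=1-k_b$ are quadratic integers. Here $0<\eta<2$ and $4<\eta'<8$, and
\[\theta'=\frac{\eta'-4}{\eta'-2},\qquad\rho=\Big(\frac4\eta-2\Big)\frac{\eta'-\eta}{\eta'-2}>\Big(\frac4\eta-2\Big)\frac{8-\eta}{6}.\]
The norm $N$ of $\eta$ is a proper divisor of $16$, and its trace $T$ satisfies $4+N/4<T<10$. If $N=4$, then $T\geq6$. If $N=8$, then $4/\eta$ has trace $T/2$, so $T=8$. Table~\ref{tab} shows that \eqref{disc} fails in each case.
\end{proof}

\begin{table}[htbp]
\begin{tabular}{cccccc}
\hline
$N$ & $\eta<$ & $\theta'>$ & $\rho>$ & left side $<$ & right side $>$\\
\hline
$1,2$ & $0.5$ & $0$ & $7.5$ & $1536$ & $1563$\\
$4$ & $0.77$ & $0.38$ & $3.8$ & $598$ & $650$\\
$8$ & $1.18$ & $0.58$ & $1.5$ & $171$ & $219$\\
\hline
\end{tabular}
\caption{The two sides of \eqref{disc}}\label{tab}
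\end{table}

\subsection{The distances $a,b,a+b$}
\begin{proposition}\label{sum}
If $\dd=(1-t,1+t,2)$ with $t\in(0,1)$ irrational, then $t=1/\sqrt5$, the form $G'$ is positive semidefinite, and $\gamma<7/15$.
\end{proposition}
\begin{proof}
By \eqref{F} and Lemma~\ref{quad} we have $Q\leq2I$ on $\ker G$. Thus
\begin{equation}\label{Qfour}
Q\text{ has at most four eigenvalues larger than }2,
\end{equation}
and by Lemma~\ref{trace} it has at least six positive eigenvalues. In particular $\dim W\leq9$.

Write $Q=xG+yG'$, where $x=t'/(t'-t)$ and $y=t/(t-t')$. A nonzero vector $\lambda'\in\ker G'$ with $F'(\lambda')=0$ satisfies $xG(\lambda')=2|\lambda'|^2$, so $x>0$. If $G'$ is semidefinite, then $y>0$ in the same way. Otherwise $y>0$ because $Q$ cannot have inertia $(5,3)$. Hence $tt'<0$. It follows that $t$ is quadratic: either Lemma~\ref{inertia} says so, or all conjugates are realized in $\R^4$, and then any two conjugates of $t$ have opposite signs.

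Rescale the distances to $(a,b,c)=(\mu-1,\mu+1,2\mu)$, where $\mu=1/t=k_a$ is a quadratic integer with $\mu'<-1$. We claim that at every prime above $2$
\begin{equation}\label{dyadic}
v(a)=v(b)=v(2)\qquad\text{or}\qquad v(\mu)\geq v(2).
\end{equation}
If not, then $v(a)\neq v(b)$, or $0<v(a)=v(b)<v(2)$, or $v(a)=v(b)=0$ and $v(\mu)<v(2)$. In each case the prime is binary. In the scaling of Section~3 exactly one distance $s$ lies in $\p$, and the difference $\delta$ of the other two satisfies $v(\delta)\leq v(s)<2v(\delta)$.

If $j=4$, there are no distinct twins, by \eqref{unimod} with $\varepsilon=\delta$. So the color $s$ forms the graph (G4). Since $A$ and $B$ have the eigenvalue $-1$ on $W$, this graph is $C$. Then $Q=I-C$ has the eigenvalue $4$ at least five times, contrary to \eqref{Qfour}.

If $j<4$ and $s=c$, then differences of the indicator vectors of twins are eigenvectors of $Q$ with eigenvalue $2$. There are at most eight classes, and $Q$ has rank at most $8$. So there are exactly eight classes, and $15(1+\gamma)=\tr Q=16$. Thus $C$ has only eight edges, although by (G3) it contains a cube.

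If $j<4$ and $s\neq c$, let $\ee$ have the entry $0$ in the place of $s$ and $1$ elsewhere. By (G3), $G(\ee)$ has at most one negative eigenvalue. But $\ee\in\Pi$ is a combination of the positive triples $(1-t,1+t,2)$ and $(1-t',1+t',2)$ with coefficients of opposite signs. If $G'$ is semidefinite, restriction to $\ker G$ or $\ker G'$ gives at least $11-\dim W\geq2$ negative eigenvalues. Otherwise Lemma~\ref{inertia} gives at least three. This proves \eqref{dyadic}.

By \eqref{dyadic} and Lemma~\ref{legs}, $(\mu+1)/(\mu-1)$ is a unit. It is totally positive, so its norm is $1$, which means $\mu'=-\mu$. The positive integer $ab=\mu^2-1$ has no odd prime factor, by Lemma~\ref{legs} and $b-a=2$. By \eqref{dyadic} either it equals $4$, or it equals $1$ and $4\mid\mu^2$, which is absurd. Thus $t=-t'=1/\sqrt5$.

Return to the scaling $(1-t,1+t,2)$, so that $Q=(G+G')/2$. Put $\xi:=t(\beta-\alpha)$. The means of $\dd$ and $\dd'$ are $1+\gamma\pm\xi$, and Lemma~\ref{trace} with $\pi\leq4$ gives
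\begin{equation}\label{golden}
\tfrac65+\tfrac{14}5\gamma\pm2\xi\geq\tfrac{75}{64}(1+\gamma\pm\xi)^2.
\end{equation}
Adding these two inequalities yields $\gamma<7/15$.

Suppose finally that $G'$ has inertia $(3,1)$. Then $W^\perp=Z\oplus Z'$ in $H$, with four-dimensional spaces $Z\subset\ker G'$ and $Z'\subset\ker G$. The form $F'$ has at most seven positive eigenvalues, and $W$ accounts for all of them. So $G\geq4I$ on $Z$. Also $G'\leq4I$ on $Z'$, since $F\geq0$. Let $P$ be the projection of $W^\perp$ onto $Z$ along $Z'$. Then the forms
\[G(w)-4|Pw|^2\qquad\text{and}\qquad4|w-Pw|^2-G'(w)\]
are positive semidefinite on $W^\perp$. The second exceeds $4$ at a unit eigenvector of $G'$ with negative eigenvalue, because that vector is orthogonal to $Z$. The forms $|Pw|^2$ and $|w-Pw|^2$ have equal traces, as $\tr P=4$. Hence $30\xi=\tr G-\tr G'>4$. With $m=1+\gamma+\xi$, the first inequality in \eqref{golden} now gives
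\[\tfrac{14}5m\geq\tfrac{75}{64}m^2+\tfrac85+\tfrac45\xi>\tfrac{75}{64}m^2+\tfrac{128}{75}\geq2\sqrt2\,m,\]
which is false.
\end{proof}

\subsection{The distances of the icosahedron}
\begin{proposition}\label{ico}
The case $t=1/\sqrt5$ does not occur.
\end{proposition}
\begin{proof}
Let $\varphi:=(1+\sqrt5)/2$ and scale so that $(a,b,c)=(1,\varphi^2,1+\varphi^2)$. The differences of points span a $\mathbb{Z}[\varphi]$-lattice $L$ in a four-dimensional space $V$ over $K=\mathbb{Q}(\sqrt5)$. By Proposition~\ref{sum}, $q$ is totally positive definite on $V$. Up to scale, conjugation interchanges $a$ and $b$. The distances are nonzero and distinct modulo each of the inert primes $2$ and $3$.

\emph{Step 1: no three points of $\X$ are collinear, and no six are coplanar.} With respect to $[\cdot,\cdot]$, a triangle with distances $x,x,y$ has Gram determinant $y(4x-y)$, and one with distances $a,b,c$ has $4ab$. The $3$-adic valuation is $1$ for equilateral triangles and $0$ for all others. The determinants of coplanar triangles differ by square factors. So a plane containing an equilateral triangle contains no fourth point, and the claim follows from $R(3,3)\leq6$.

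\emph{Step 2: $V$ has square discriminant, and is hyperbolic over the completion $K_2$.} The unit vectors of $L$ form a finite root system $R$, since the reflections in them preserve $L$. Every difference with distance $a$ or $b$ is a multiple of a root. Call such pairs neighbors. Since $\gamma<7/15$, some point $x$ has at least nine neighbors.

Suppose that $R\subset V_1\cup V_2$ for a proper decomposition $V=V_1\perp V_2$. By Step~1 the summands are not both planes. So let $\dim V_1=3$. Then $\mathcal{Y}:=\X\cap(x+V_1)$ has at least nine points. The vectors of $W$ supported on $\mathcal{Y}$ form a space of dimension at least $|\mathcal{Y}|-7$. On it $F$ is positive definite, and depends only on the symmetric $3\times3$ matrix $S$ of Lemma~\ref{quad}. Thus $|\mathcal{Y}|\leq13$. Take three points outside $\mathcal{Y}$. Each has at most one neighbor in $\mathcal{Y}$, so six points of $\mathcal{Y}$ are at distance $c$ from all three. These six are coplanar, contrary to Step~1.

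So $R$ is irreducible of rank four, of type $A_4$, $B_4$, $D_4$, $F_4$ or $H_4$ \cite[Chapter~2]{H}. The types $B_4$ and $F_4$ would require $\sqrt2\in K$. The others have discriminants $5$, $4$ and $\varphi^{-4}$, which are squares in $K$. Each contains $A_2$, which spans a hyperbolic plane over $K_2$ because $-3$ is a square there. Its complement is then hyperbolic too.

\emph{Step 3: two counting identities.} Over a local field, all maximal lattices on which $q$ is integral are isometric \cite[91:2]{OM}. So $L$ lies in a lattice $M$ over the integers of $K_2$ with the form $x_1x_2-x_3x_4$. Modulo $2M$, a translate of $\X$ becomes a set of sixteen $2\times2$ matrices over $\F_4$ with invertible differences, where $q=\det$. (This is a spread set in the sense of \cite{BB}.) For each nonzero $u\in\F_4^2$ the map $z\mapsto zu$ is a bijection from $\X$ onto $\F_4^2$. Since $\F_4^2$ has five one-dimensional subspaces, for every matrix $P\notin\X$ exactly five points $z\in\X$ have $q(z-P)=0$.

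Fix a pair $x,y$ at distance $i$, and let $j,k$ be the other two distances. Let $n_{rs}$ count the points $z$ with $d(z,x)=r$ and $d(z,y)=s$. Take $P=x+\omega(y-x)$ with $\omega\in\F_4\setminus\F_2$. If $P$ were in $\X$, it would form with $x,y$ a triangle of three colors. Its legs would be $u$ and $\varphi u'$, with orthonormal $u,u'\in L$ proportional modulo $2M$. Then $u\equiv u'$, contrary to $q(u-u')=2$. So $P\notin\X$. Now $q(z-P)=\omega^2d(z,x)+\omega d(z,y)+i$, and three nonzero elements of $\F_4$ have sum zero exactly when they are distinct. The two choices of $\omega$ give
\begin{equation}\label{five}
n_{ii}+n_{jk}=n_{ii}+n_{kj}=5.
\end{equation}

\emph{Step 4: $n_{ii}\geq3$ for $i\in\{a,b\}$.} Let $\{i,j\}=\{a,b\}$, and suppose that $n_{jc}=n_{cj}\geq3$. Then $\X$ contains $x+U$ and $y+U'$, where $U,U'$ are triples of vectors with $q=j$ in the $3$-space $(x-y)^\perp$. For $u\in U$ and $u'\in U'$ the number $i+q(u-u')$ is a distance. As $j-i$ is not totally positive, $q(u-u')\in\{0,j\}$. Three spheres with noncollinear centers in $\R^3$ share at most two points, so at most one vector of $U$ is outside $U'$. Hence $\{0\}\cup U$ is a regular tetrahedron orthogonal to $x-y$. The discriminant of $V$ is then $4j^3\cdot2i$, which is not a square.

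\emph{Step 5: $n_{cc}\geq3$ for $i=c$.} Suppose that $n_{cc}\leq2$, and put the origin at the midpoint of $x,y$. By \eqref{five}, the sphere $q=c/4$ contains $12-2n_{cc}\geq8$ points of $\X$. They lie on equiangular lines with Gram matrix $I+\Sigma/\sqrt5$, where $\Sigma$ is a Seidel matrix \cite{LS}. The conjugate $I-\Sigma/\sqrt5$ is also positive semidefinite. A Seidel matrix of order four has either an eigenvalue $\pm3$ or the spectrum $\pm1,\pm\sqrt5$. So any four of the lines, and hence all, span a $3$-space. Any three of them are axes of an icosahedron. A further line is determined by one of four sign patterns; one pattern gives the eigenvalue $\pm3$, and the others give the remaining axes. So our points are vertices of the icosahedron formed by the cyclic shifts of $\frac12(0,\pm1,\pm\varphi)$. Let $\ell$ be the line through $0$ normal to its $3$-space.

Let $n_{cc}=2$. Our eight vertices include two antipodal pairs, say $\frac12(0,\pm1,\pm\varphi)$. A point $z$ counted by $n_{cc}$ has $q(z)=3c/4$, so $2z\cdot w=c-d(z,w)\in\{0,a,b\}$ for each of our vertices $w$. Hence $z$ projects to some $(z_1,0,0)$. If $z_1\neq0$, the other four vertices are those whose first coordinate has the sign of $z_1$. Then $|z_1|$ and $\varphi|z_1|$ both lie in $\{1,\varphi^2\}$, which is impossible. So both points $z$ lie on $\ell$, at distance $3c$ from each other, a contradiction.

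Let $n_{cc}\leq1$. Then $\X$ contains four antipodal pairs $\pm w$, say $\frac12(\pm1,\pm\varphi,0)$ and $\frac12(\pm\varphi,0,\pm1)$. For any other $z\in\X$, the sum $d(z,w)+d(z,-w)=2q(z)+c/2$ determines these two distances up to order. So $|z\cdot w|$ is the same for all four pairs. Thus $z$ projects to $\sigma w_0$, where $\sigma\geq0$ and $w_0=\frac12(0,\pm1,\pm\varphi)$, and the two distances differ by $\sigma\varphi$. If they are $a,b$, then $z=w_0$. If they are $a,c$, then $\sigma=\varphi$, although $q(z)=a/2+c/4<\varphi^2c/4$. The case $b,c$ is conjugate to this one. If they are equal, then $z\in\ell$. So $|\X|\leq12+2$, a contradiction.

\emph{Step 6: counting triangles.} Fix $x$, and sum \eqref{five} over the points $y$ at distance $i$ from it. The terms $n_{ii}$ have even sum. So the $i$-degree of $x$ has the parity of the number of three-colored triangles whose edges at $x$ have colors $i,j$. The same holds for the $j$-degree. The three degrees have sum $15$, so all are odd. By Steps~4 and~5 all are at least $4$, so all equal $5$.

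Let $T_1$ and $T_3$ count the triangles with one and with three colors. Counting monochromatic angles, as in \cite{Good}, gives $480=3T_1+(560-T_1-T_3)$, that is, $T_3=80+2T_1$. But Steps~4 and~5 and \eqref{five} give $T_1\geq120$ and $T_3\leq160$.
\end{proof}

\section{Rational distance ratios}
\begin{proposition}\label{onetwothree}
The distances of $\X$ are in the ratio $1:2:3$.
\end{proposition}
\begin{proof}
By Section~4 we may take $a<b<c$ to be integers with no common factor. By Proposition~\ref{integral} the ratios \eqref{ratios} are integers, with $k_a\geq2$, $k_c\geq1$ and $-k_b=k_a+k_c-1$. For $\lambda\in H$, keeping only the positive products $\lambda_x\lambda_y$ gives
\[\lambda^TB\lambda\leq\tfrac12\Big(\sum|\lambda_x|\Big)^2-|\lambda|^2\leq7|\lambda|^2.\]
So $k_a+k_c\leq8$ by \eqref{rayleigh}. Moreover $k_ak_c(k_a+k_c-1)=-k_ak_bk_c$ is a square by \eqref{ratios}. For $k_c\geq2$ its possible values are $12,24,40,45,60,72,84,105,112$. Hence $k_c=1$, which means $c=a+b$. By Lemma~\ref{legs}, $a=1$ and $b$ is a power of $2$. As $k_a=(b+1)/(b-1)$ is an integer, $b=2$.
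\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $\X_{16}$ has the distances $1,2,3$. Conversely, let $\X\subset\R^4$ be a $3$-distance set with at least $16$ points. Any sixteen of them have three distances, by Lemma~\ref{two}, so we may assume that the distances are $1,2,3$. The form $q$ is integral on the lattice $L$ spanned by the differences, and divisible by $4$ on $2L$. So $\X$ injects into $L/2L$. Therefore $|\X|=16$, and $\X$ reduces to all of $\F_2^4$.

The pairs at distance $2$ are those with $q(x-y)\equiv0$. Since $k_b=-3$, equation \eqref{rayleigh} and (G4) show that $q$ is degenerate modulo $2$. There is no totally singular $3$-space, as $\R^4$ has no eight equidistant points. Thus $q$ reduces to $x_1x_2+x_3^2$ or to $x_1^2+x_1x_2+x_2^2$. In both cases a totally singular plane gives a regular tetrahedron $\mathcal{T}\subset\X$ with distance $2$. We take it to consist of alternate vertices of $\{\pm\frac12\}^3\times\{0\}$. A point $(y,h)\in\R^3\times\R$ whose distances $d_t$ to $t\in\mathcal{T}$ have mean $\bar d$ satisfies
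\[y=-\tfrac12\sum_td_t\,t,\qquad h^2=\bar d-\tfrac34-\tfrac14\sum_t(d_t-\bar d)^2.\]

For the form $x_1x_2+x_3^2$, the tetrahedron consists of two classes of two points, adjacent in the cube (G3). Eight further points are at distance $2$ from one of these classes and at odd distances from the other. The odd distances $\{1,1\}$, $\{1,3\}$, $\{3,3\}$ give $h^2=\frac12,\frac34,\frac32$, and allow $4,8,4$ positions, respectively. Products of heights are rational, so all eight points are of one kind. They therefore fill the eight positions with $h^2=\frac34$. Two of these, with opposite heights and different projections, are at distance more than $3$, a contradiction.

For the form $x_1^2+x_1x_2+x_2^2$, the twelve points outside $\mathcal{T}$ have odd distances to all of $\mathcal{T}$. So they lie in the following twelve sets:
\[\{(-t,0),(t,1),(t,-1)\}\quad(t\in\mathcal{T}),\qquad\{(e_i,h),(-e_i,h)\},\quad\{(0,h),(0,-3h)\}\quad(i=1,2,3;\ h=\pm\tfrac12).\]
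Distances within each set equal $4$, so $\X$ contains exactly one point from each. Since $(e_i,\frac12)$ and $(-e_i,-\frac12)$ are at distance $5$, after changing signs of coordinates $\X$ contains the six points $(e_i,\pm\frac12)$. These exclude $(0,\pm\frac32)$. They also exclude $(t,\pm1)$, unless $t$ is $s:=(\frac12,\frac12,\frac12)$. Thus $\X$ is $\X_{16}$, or, up to the sign of the last coordinate, $\X_{16}$ with $(-s,0)$ replaced by $(s,1)$. The reflection in the hyperplane $x_1+x_2+x_3+x_4=\frac12$ interchanges these two points and permutes the other fifteen. Hence $\X$ is congruent to $\X_{16}$.
\end{proof}

\end{document}
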